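\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\shuffle}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}
\newcommand{\coef}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\QSym}{\mathit{QSym}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\WSym}{\mathbf{WSym}}
\newcommand{\CFQSym}{\mathbf{FQSym}^{(\mathbb{N}^*)}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}

\title{Binary shuffle bases from two coderivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Novelli and Thibon have found explicit bases of quasi-symmetric functions
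which multiply like binary words under the shuffle. We give a short proof of
their theorem: the two letters act on the dual coalgebra as coderivations, the
dual basis consists of the binary words applied to $1$, and the product rule
is Leibniz's formula. The same argument yields their sub-coalgebra of word
symmetric functions and their extension to colored permutations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be a field of characteristic zero, and let $\xi_1,\xi_2,\ldots$ be
commuting variables. To a composition $I=(i_1,\ldots,i_k)$, of length
$\ell(I)=k\ge0$, one attaches the series
\begin{equation}
M_I=\sum_{n_1<\cdots<n_k}\xi_{n_1}^{i_1}\cdots\xi_{n_k}^{i_k}.
\end{equation}
These series form a basis of the algebra $\QSym$ of quasi-symmetric functions
\cite{Ge}, and they multiply by the quasi-shuffle of compositions. It is
classical \cite{MR,Hof} that $\QSym$ also has homogeneous bases which multiply
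by the ordinary shuffle,
\begin{equation}\label{eq:U}
U_KU_L=\sum_I\coef{I}{K\shuffle L}\,U_I.
\end{equation}
Here $\coef{w}{u\shuffle v}$ is the number of ways of sending each letter of
$w$ to the left or to the right so that the left subword is $u$ and the right
subword is $v$. For instance, Hoffman's basis can be written as the
coefficientwise integral
\begin{equation}
U_I=\int_{0<t_1<\cdots<t_k}
\xi_{\lceil t_1\rceil}^{i_1}\cdots\xi_{\lceil t_k\rceil}^{i_k}\,dt_1\cdots dt_k.
\end{equation}
Grouping the $t_s$ by unit intervals shows that this is $M_I$ plus a
combination of $M_J$ with fewer parts, and \eqref{eq:U} is the decomposition of
a product of two simplices into simplices.

Multiple zeta values, which are specializations of the $M_I$, obey a further
product rule. It comes from their expression as iterated integrals, and is
given by the shuffle of the binary words
\begin{equation}
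W_I=a^{i_1-1}b\,a^{i_2-1}b\cdots a^{i_k-1}b.
\end{equation}
This led Novelli and Thibon \cite{NT} to look for bases of $\QSym$ such that
\begin{equation}\label{eq:Z}
Z_KZ_L=\sum_J\coef{W_J}{W_K\shuffle W_L}\,Z_J.
\end{equation}
Their main result is that every basis satisfying \eqref{eq:U} produces one,
through the equations
\begin{equation}\label{eq:UZ}
U_I=\sum_Jc_{IJ}Z_J,
\end{equation}
where $c_{IJ}$ counts the set partitions whose blocks have maxima
$j_1,\ j_1+j_2,\ \ldots$ and respective sizes $i_1,i_2,\ldots$.

They prove it by computing a coproduct in the Hopf algebra $\WSym$ of set
partitions, with the help of an encoding by signed words, and then passing to
the stalactic quotient of \cite{HNT}. Their second proof, which goes back to
Racinet \cite{Rac}, rests on the expansion of products of Lie polynomials.
These and other approaches are discussed in Section~\ref{sec:rel}.

Our proof consists in reading $W_J$ as a product of operators. On compositions,
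$a$ adds $1$ to a part in all possible ways, and $b$ creates a new first part
equal to $1$. Both are coderivations, so that the binary shuffle comes from
Leibniz's formula. The words $W_J$, applied to the empty composition, turn out
to be the monomials in a system of coordinates, so that they form a basis. This
is the whole argument. It needs no quotient, no embedding in a free algebra and
no identity between binomial coefficients, and it uses none of the results of
\cite{NT}.

Replacing parts by blocks, we get the coproduct formula in $\WSym$ in the same
way. Finally, with several letters $b$, we get the colored version of the
theorem, and hence the realization of colored free quasi-symmetric functions by
the fractions of Guo and Xie \cite{GX}.

\section{Words and coderivations}

A \emph{coderivation} of a coalgebra $H$ is a linear map $x:H\to H$ such that
\begin{equation}\label{eq:coder}
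\Delta\circ x=(x\otimes\id+\id\otimes x)\circ\Delta.
\end{equation}
When the letters of an alphabet act on $H$, a word $w=w_1\cdots w_n$ acts by
composition, its last letter being applied first. The following statement is
the dual of Leibniz's formula for a product of derivations, familiar for
example from Fliess's generating series \cite{Fl}.

\begin{proposition}\label{prop:L}
Suppose that the letters of an alphabet act on $H$ by coderivations, and let
$1\in H$ satisfy $\Delta1=1\otimes1$. Then, for every word $w$,
\begin{equation}\label{eq:L}
\Delta(w\cdot1)=\sum_{u,v}\coef{w}{u\shuffle v}\,(u\cdot1)\otimes(v\cdot1).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:coder}, the left-hand side is
\[
(w_1\otimes\id+\id\otimes w_1)\cdots(w_n\otimes\id+\id\otimes w_n)(1\otimes1).
\]
Expanding this product sends each letter to the left or to the right.
\end{proof}

If the alphabet is $\{a,b\}$ and $a\cdot1=0$, only the words $u,v$ which do not
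end with $a$ contribute to \eqref{eq:L}. These are exactly the words $W_K$,
including the empty word $W_\emptyset$.

\section{The dual basis}

\subsection{Two operators on compositions}

Fix a basis $U_I$ satisfying \eqref{eq:U}. Let $V_I$ be the dual basis in the
graded dual of $\QSym$, which is the coalgebra $\Sym$ of noncommutative
symmetric functions. Thus $V_\emptyset=1$, and
\begin{equation}\label{eq:V}
\Delta V_I=\sum_{K,L}\coef{I}{K\shuffle L}\,V_K\otimes V_L
\end{equation}
is obtained by sending each part of $I$ to the left or to the right.

It is convenient to define the integers $c_{IJ}$ by their generating
polynomial. For $J$ of length $k$, we set
\begin{equation}\label{eq:c}
\prod_{s=1}^k(x_s+\cdots+x_k)^{j_s-1}
=\sum_{\ell(I)=k}c_{IJ}\,x_1^{i_1-1}\cdots x_k^{i_k-1},
\end{equation}
and $c_{IJ}=0$ if $\ell(I)\ne k$. Corollary~\ref{cor:c} will show that these
are the numbers described in the introduction.

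\begin{theorem}[{\cite[Corollaries 4.2 and 4.4]{NT}}]\label{th:main}
The elements $X_J=\sum_Ic_{IJ}V_I$ form a basis of $\Sym$, and
\begin{equation}\label{eq:X}
\Delta X_J=\sum_{K,L}\coef{W_J}{W_K\shuffle W_L}\,X_K\otimes X_L.
\end{equation}
Equivalently, \eqref{eq:UZ} defines a basis $Z_J$ of $\QSym$, dual to $X_J$,
which satisfies \eqref{eq:Z}.
\end{theorem}

\begin{proof}
Let $a$ and $b$ act by
\begin{equation}\label{eq:ab}
a\cdot V_{i_1,\ldots,i_k}=\sum_{s=1}^kV_{i_1,\ldots,i_s+1,\ldots,i_k},
\qquad
b\cdot V_{i_1,\ldots,i_k}=V_{1,i_1,\ldots,i_k}.
\end{equation}
In a term of $\Delta(a\cdot V_I)$, the increased part goes either to the left
or to the right. The terms of the first kind add up to
$(a\otimes\id)\Delta V_I$, and the others to $(\id\otimes a)\Delta V_I$. The
same holds for $b$ and the new part. Hence $a$ and $b$ are coderivations.
Moreover $a\cdot1=0$, this being an empty sum.

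Now give each part a variable, and write $V_I$ as
$x_1^{i_1-1}\cdots x_k^{i_k-1}$. Then $b$ introduces a new first variable, with
exponent zero, and $a$ multiplies by the sum of the variables already
introduced. When $W_J$ is applied to $1$, the variables appear in the order
$x_k,\ldots,x_1$, and the result is the left-hand side of \eqref{eq:c}. So
\begin{equation}\label{eq:key}
X_J=W_J\cdot1,
\end{equation}
and \eqref{eq:X} is Proposition~\ref{prop:L}. Finally, the $X_J$ with
$\ell(J)=k$ are the monomials in the coordinates $y_s=x_s+\cdots+x_k$. They
therefore form a basis of $\KK[x_1,\ldots,x_k]$, which is the span of the $V_I$
with $\ell(I)=k$.
\end{proof}

The inverse change of coordinates is $x_s=y_s-y_{s+1}$, with $y_{k+1}=0$. It
solves \eqref{eq:UZ} in the form $Z_J=\sum_Id_{IJ}U_I$, where $I$ and $J$ have
the same length $k$ and
\begin{equation}\label{eq:d}
\prod_{s=1}^k(y_s-y_{s+1})^{i_s-1}
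=\sum_{\ell(J)=k}d_{IJ}\,y_1^{j_1-1}\cdots y_k^{j_k-1}.
\end{equation}
The proof uses only the structure constants \eqref{eq:V}, and involves no
division. It thus shows that $I\mapsto\sum_Jc_{IJ}W_J$ is already an
isomorphism over $\mathbb Z$ between the shuffle ring of compositions and that
of the words not ending with $a$.

\begin{example}
In degree $4$ and length $2$, we find
\begin{align*}
X_{31}&=aabb\cdot1=aa\cdot V_{11}=V_{31}+2V_{22}+V_{13},\\
X_{22}&=abab\cdot1=a\cdot V_{12}=V_{22}+V_{13},\\
X_{13}&=baab\cdot1=V_{13}.
\end{align*}
Hence $Z_2Z_2=U_2U_2=2U_{22}=4Z_{31}+2Z_{22}$, in agreement with
$ab\shuffle ab=4\,aabb+2\,abab$.
\end{example}

\subsection{The same operators on set partitions}

The coalgebra $\WSym$ has a basis $\M_\pi$ indexed by the partitions of the
sets $[n]=\{1,\ldots,n\}$, $n\ge0$. We also write $\M_\pi$ when $\pi$ is a
partition of any finite set of integers, which is then understood to be
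relabelled increasingly. The coproduct sends each block to the left or to the
right \cite{BRRZ}:
\begin{equation}
\Delta\M_\pi=\sum_{\pi=\pi'\sqcup\pi''}\M_{\pi'}\otimes\M_{\pi''}.
\end{equation}
Order the blocks of a partition $\pi$ of $[n]$ by increasing maxima. Let
$K(\pi)$ be the list of their sizes, and $C(\pi)$ the composition whose partial
sums are their maxima.

\begin{theorem}[{\cite[Theorem 4.1]{NT}}]\label{th:W}
The elements $\X_J=\sum_{C(\pi)=J}\M_\pi$ satisfy
\begin{equation}
\Delta\X_J=\sum_{K,L}\coef{W_J}{W_K\shuffle W_L}\,\X_K\otimes\X_L.
\end{equation}
In particular, their linear span is a sub-coalgebra of $\WSym$.
\end{theorem}

\begin{proof}
Let $a$ and $b$ act on $\M_\pi$ by adjoining to $\pi$ a new smallest element:
$a$ puts it in an existing block in all possible ways, and $b$ makes it a block
by itself. In the coproduct, the block of the new element goes either to the
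left or to the right, and this element is still the smallest on its side. Hence
$a$ and $b$ are coderivations, and again $a\cdot1=0$.

Each partition of $[n]$ is obtained exactly once by inserting $n,n-1,\ldots,1$
in this order, and an element starts a new block precisely when it is the
maximum of its block. So $w\cdot1$ is the sum of the $\M_\pi$ whose maxima are
the positions of $b$ in $w$. Thus $\X_J=W_J\cdot1$, and
Proposition~\ref{prop:L} applies.
\end{proof}

For example, $\X_{22}=abab\cdot1=a\cdot\M_{1|23}=\M_{12|34}+\M_{2|134}$.

\begin{corollary}[{\cite[Propositions 4.5 and 4.6]{NT}}]\label{cor:c}
If $I$ and $J$ have the same sum and the same length $k$, the coefficient
defined by \eqref{eq:c} is
\begin{equation}
\begin{split}
c_{IJ}&=\#\{\pi\mid K(\pi)=I,\ C(\pi)=J\}\\
&=\prod_{s=1}^k\binom{j_1+\cdots+j_s-i_1-\cdots-i_{s-1}-1}{i_s-1}.
\end{split}
\end{equation}
\end{corollary}

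\begin{proof}
A new smallest element changes no maximum when it joins a block, and its block
comes first when it is alone. So the linear map $\M_\pi\mapsto V_{K(\pi)}$
commutes with $a$ and $b$. It therefore sends $\X_J$ to $X_J$, which is the
first equality.

For the second one, choose the blocks in order, as in \cite{NT}. The $s$th
block consists of $j_1+\cdots+j_s$ and of $i_s-1$ smaller positive integers,
which must avoid the $i_1+\cdots+i_{s-1}$ already used.
\end{proof}

\subsection{Relations with earlier constructions}\label{sec:rel}

The operators themselves are known. On set partitions, they are the two cases
of the usual recursion for Stirling numbers (see \cite{Ad} for an operator
version). On compositions, their sum generates the noncommutative Bell
polynomials, $B_n=(a+b)^n\cdot1$ \cite{MK,SR,ELM}, and it appears in this role
in \cite[Section 4.6]{NT}. What we add is the use of $a$ and $b$ separately, as
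coderivations, together with \eqref{eq:key}, which says that each $X_J$ is a
single term of the expansion of $(a+b)^n\cdot1$.

The closest earlier argument is that of Racinet \cite{Rac}, as presented in
\cite[Section 4.6]{NT}. One embeds $\Sym$ in the Hopf algebra
$\KK\langle a,b\rangle$ by means of the primitive elements $\ad_a^{n-1}b$, and
checks that erasing the words ending with $a$ respects the coproduct. One then
expands the products of these commutators to find the signed coefficients
$d_{IJ}$, and reaches the $c_{IJ}$ by inversion. Under this embedding, our
operators become $\ad_a$ and left multiplication by $b$, and \eqref{eq:key}
writes down the inverse of Racinet's map directly. The embedding, the expansion
and the inversion are then unnecessary. Since the product of $\Sym$ plays no
part, the argument also gives Theorem~\ref{th:W}, which has a separate proof in
\cite{NT}.

Theorem~\ref{th:main} can also be phrased as the fact that the series
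$\sum_JW_J\,y_1^{j_1-1}\cdots y_k^{j_k-1}$ multiply by shuffling the variables
$x_s$. In this form, it is well known in the theory of multiple zeta values
\cite{Ec,IKZ}, and the change of variables $y_s=x_s+\cdots+x_k$ comes from
there. One can derive it from iterated integrals, or by induction from the
recursive definition of the shuffle. Nakamura \cite{Na} describes the basis
dual to Magnus's products of commutators by ``demi-shuffle'' polynomials. More
recently, Guo, Xiang and Zhang \cite{GXZ} have obtained Hopf isomorphisms from
the span of the $W_J$ onto $\QSym$, using a recursively defined coproduct, the
universal property of $\QSym$ and a triangularity argument. These approaches
concern compositions and words, rather than set partitions.

\section{Colored permutations and rational moulds}

A pair $(m,I)$, where $m=m_1\cdots m_k$ is a word of positive integers and $I$
a composition of length $k$, will be regarded as a word in the biletters
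$(m_s,i_s)$. We encode it by
\begin{equation}
W_{m,I}=a^{i_1-1}b_{m_1}\cdots a^{i_k-1}b_{m_k},
\end{equation}
and write $m[r]$ for the word $m$ with $r$ added to each letter. The algebra
$\CFQSym$ of colored free quasi-symmetric functions \cite{NTcol} has as a basis
the biwords $\F_{\sigma,I}=(\sigma,I)$ in which $\sigma$ is a permutation. For
$\sigma\in\mathfrak S_k$, its product is
\begin{equation}\label{eq:F}
\F_{\sigma,K}\F_{\tau,L}=(\sigma,K)\shuffle(\tau[k],L).
\end{equation}

\begin{theorem}[{\cite[Theorem 6.1]{NT}}]\label{th:col}
The equations $\F_{\sigma,I}=\sum_Jc_{IJ}\Z_{\sigma,J}$ define a basis of
$\CFQSym$, and for $\sigma\in\mathfrak S_k$,
\begin{equation}\label{eq:col}
\Z_{\sigma,K}\Z_{\tau,L}
=\sum_{\rho,J}\coef{W_{\rho,J}}{W_{\sigma,K}\shuffle W_{\tau[k],L}}\,\Z_{\rho,J}.
\end{equation}
\end{theorem}

\begin{proof}
Let $H$ have a basis $V_{m,I}$ indexed by all biwords, with the coproduct which
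sends each biletter to the left or to the right. Let $a$ act on $I$ as in
\eqref{eq:ab}, and let $b_n$ create a new first biletter $(n,1)$. As in the
proof of Theorem~\ref{th:main}, these are coderivations, $a\cdot1=0$, and
$W_{m,J}\cdot1=\sum_Ic_{IJ}V_{m,I}$.

Set $\phi(m,I)=\sum_Jc_{IJ}W_{m,J}$, so that for a biword $\alpha$, the
coefficient of $w$ in $\phi(\alpha)$ is that of $V_\alpha$ in $w\cdot1$. Taking
the coefficient of $V_\alpha\otimes V_\beta$ in \eqref{eq:L}, we get
\[
\phi(\alpha\shuffle\beta)=\phi(\alpha)\shuffle\phi(\beta).
\]
Since the matrix $(c_{IJ})$ is invertible, $\phi$ is injective, the
$\Z_{\sigma,J}$ form a basis, and $\phi(\Z_{\sigma,J})=W_{\sigma,J}$. As $\phi$
commutes with the shift $m\mapsto m[k]$, the rule \eqref{eq:F} gives
$\phi(\Z_{\sigma,K}\Z_{\tau,L})=W_{\sigma,K}\shuffle W_{\tau[k],L}$, which is
\eqref{eq:col}.
\end{proof}

Rational moulds are multiplied by the rule
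\[
(f*g)(u_1,\ldots,u_{k+l})=f(u_1,\ldots,u_k)\,g(u_{k+1},\ldots,u_{k+l}).
\]
Guo and Xie \cite[Theorem 2.1]{GX} have proved that the fractions
\begin{equation}\label{eq:z}
z_{\sigma,J}=\prod_{s=1}^k
\frac1{(u_{\sigma(s)}+\cdots+u_{\sigma(k)})^{j_s}}
\end{equation}
satisfy \eqref{eq:col} for this product. As in \cite{NT}, their result is
needed only for the following application.

\begin{corollary}
The linear map $\Z_{\sigma,J}\mapsto z_{\sigma,J}$ embeds the algebra $\CFQSym$
in the algebra of rational moulds.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:col}, it is a morphism of algebras. Put
$r_1=t_{\sigma(1)}$ and $r_s=t_{\sigma(s)}-t_{\sigma(s-1)}$ for $s>1$. Since
$\sum_su_st_s=\sum_sr_s(u_{\sigma(s)}+\cdots+u_{\sigma(k)})$, the fraction
$z_{\sigma,J}$ is the Laplace transform of the function equal to
$\prod_sr_s^{j_s-1}/(j_s-1)!$ on the cone
$0<t_{\sigma(1)}<\cdots<t_{\sigma(k)}$, and to zero elsewhere. For a given $k$,
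these cones are disjoint, and on each of them the monomials in the $r_s$ are
linearly independent. The Laplace transform being injective, the
$z_{\sigma,J}$ are linearly independent over $\mathbb Q$, hence over $\KK$.
\end{proof}

We have followed \cite{GX} in using final sums in \eqref{eq:z}, as the encoding
$W_{\sigma,J}$ requires. The fractions displayed in \cite{NT} use initial sums,
and are obtained by reversing both $\sigma$ and $J$. Reversal of biwords is an
automorphism of the algebra $\CFQSym$. If it is applied before the above
embedding, then $\F_{\sigma,(1,\ldots,1)}$ is sent to
$\prod_s(u_{\sigma(1)}+\cdots+u_{\sigma(s)})^{-1}$, and we recover the
realization of uncolored free quasi-symmetric functions given in \cite{CHNT}.

\end{document}
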